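# A short proof of Vidali's nonexistence theorem for distance-regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vidali used symbolic computation to rule out a two-parameter family of intersection arrays and three further arrays. We prove the whole result by hand, without solving for triple intersection numbers. For the family, one identity among vectors with integer inner products forces an odd integer to be even. Each of the other three arrays is excluded by evaluating or bounding one sum.

## 1. Introduction

**Theorem 1** (Vidali [10]). *There is no distance-regular graph with any of the following intersection arrays:*

(a) $\{(2r+1)(4r+1)(4t-1),\ 8r(4rt-r+2t),\ (r+t)(4r+1);\ 1,\ (r+t)(4r+1),\ 4r(2r+1)(4t-1)\}$, *for integers* $r,t\ge1$;

(b) $\{135,128,16;\,1,16,120\}$;

(c) $\{234,165,12;\,1,30,198\}$;

(d) $\{55,54,50,35,10;\,1,5,20,45,55\}$.

### Previous work

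The simplest earlier proof I know is the one in [10]. Parts (a), (b) and (d) first appeared in Vidali's 2013 thesis. The method follows Coolsaet and Jurišić [3] and Jurišić and Vidali [5], and it was applied further in [4].

For a triple of vertices in a graph of diameter $d$, that method starts from $3d^2$ linear equations in $d^3$ triple intersection numbers. It removes the unknowns that must vanish, adds equations from vanishing Krein parameters, and solves the system. The proof in [10] solves five such systems by computer algebra, two of them with the symbolic parameters $r,t$. Part (a) also uses a structural result on codes [5, Proposition 2].

Graphs with array (a) would be $Q$-polynomial Shilla graphs, in the sense of Koolen and Park [6], with $b_2=c_2$ and $b_0/a_3$ odd. Makhnev and Nirova [8] describe the arrays for which $b_0/a_3$ is even. The abstract of Makhnev and Belousov [7] states that description without the parity hypothesis. I have not seen the full texts of these two papers, and I know of no proof of the odd case independent of Vidali's.

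### What is new

The contribution is the proof. It uses only standard facts about the adjacency algebra and a short lemma proved in Section 2.

- In (a), the single vector identity (5) replaces both symbolic systems and the result on codes.
- In (b)–(d), we choose weights that vanish on the largest distance classes. Almost all triple intersection numbers then drop out from the start, and there is no system to solve.
- We need no full eigenmatrix and no table of Krein parameters or intersection numbers. The few intersection numbers that cannot be read from the array come from the same identities that give the contradictions.

As in [10], the underlying cause of nonexistence is equality in a Krein condition. We test the same types of vertex triples as [10].

## 2. Preliminaries

Let $\Gamma$ be a distance-regular graph with $n$ vertices, distance function $\partial$, adjacency matrix $A$ and intersection array $\{b_0,\dots,b_{d-1};c_1,\dots,c_d\}$. Put $c_0=b_d=0$ and $a_i=b_0-b_i-c_i$. The number $k_i$ of vertices at distance $i$ from a given vertex satisfies $k_0=1$ and $k_{i+1}=k_ib_i/c_{i+1}$. Write

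$$\Gamma_{ij}(u,v)=\{x:\partial(u,x)=i,\ \partial(v,x)=j\}.$$

For a real sequence $g=(g_0,\dots,g_d)$, put $g(x,y)=g_{\partial(x,y)}$. The corresponding capital letter $G$ denotes the symmetric matrix with these entries. It is a polynomial in $A$ [1, §4.1]. Constants are added to sequences termwise.

Call $g$ a **$\theta$-sequence** if $g_0>0$ and

$$c_ig_{i-1}+a_ig_i+b_ig_{i+1}=\theta g_i\qquad(0\le i\le d).\tag{1}$$

This says that $AG=\theta G$. Being a polynomial in $A$, the matrix $G$ is then a scalar $\lambda$ times the orthogonal projection onto the $\theta$-eigenspace. Thus $G^2=\lambda G$, and a diagonal entry of this equation gives

$$\lambda=\frac1{g_0}\sum_i k_ig_i^2>0.\tag{2}$$

In particular, $G$ is positive semidefinite, and matrices belonging to different eigenvalues have product zero. The all-ones matrix $J$ belongs to the eigenvalue $b_0$.

The next lemma is a form of the classical equality case of the Krein condition; see Cameron, Goethals and Seidel [2], and [1, Theorem 2.3.2].

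**Lemma 2.** *Let $g$ be a $\theta$-sequence, and let $f$ be a sequence whose matrix $F$ is positive semidefinite. Suppose that either*

(i) *$h=g$, or*

(ii) *$h=\alpha g+\beta$ for constants $\alpha\ne0$ and $\beta$, and $FG=FJ=0$.*

*If $\sum_i k_ih_i^2f_i=0$, then for all vertices $u,v,w$, not necessarily distinct,*

$$\sum_x h(u,x)\,h(v,x)\,f(w,x)=0.\tag{3}$$

*Proof.* In case (i), let $p_{uv}$ be the column vector with entries $p_{uv}(x)=g(u,x)g(v,x)$. Since $G^2=\lambda G$,

$$\sum_{u,v}p_{uv}^{\mathsf T}Fp_{uv}
=\lambda^2\sum_{x,y}g(x,y)^2f(x,y)
=\lambda^2n\sum_i k_ig_i^2f_i=0.$$

As $F$ is positive semidefinite, $Fp_{uv}=0$ for all $u,v$. This is (3).

In case (ii), expand the sum in (3). The terms involving $\beta$ are multiples of entries of $FG$ or $FJ$, so they vanish. The sum is therefore $\alpha^2$ times the corresponding sum for $g$. Taking $u=v=w$ shows that $\sum_i k_ig_i^2f_i=0$, so case (i) applies. ∎

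## 3. The two-parameter family

Suppose that $\Gamma$ has array (a). Put

$$b=4r+1,\qquad s=4t-1,\qquad a=\frac{s(b+1)}2,\qquad c=\frac{b(b+s)}4.$$

Both $b$ and $s$ are odd. The array becomes

$$\{ab,\ (a+1)(b-1),\ c;\ 1,\ c,\ a(b-1)\},$$

so $a_1=a-b$, $a_3=a$, $k_1=ab$ and $k_3=b(a+1)$.

### Step 1. Two sequences

It is immediate from (1) and (2) that

$$g=(b,\,1,\,0,\,-1)$$

is an $a$-sequence with $\lambda=2a+b+1=(s+1)(b+1)$. (The zero in this sequence is the characteristic property of Shilla graphs [6].)

Next put $\ell=(b-2a,\ b+2,\ 0,\ b)$ and

$$f=(b+s)-(s+1)\ell=\bigl(2s(a+1),\ -2(a+1),\ b+s,\ -s(b-1)\bigr).$$

Then $f$ is a $\theta$-sequence for $\theta=-b(b+1)/2$. Indeed, $b_0-\theta=(s+1)b(b+1)/2$, so (1) for $f$ is equivalent to

$$c_i(\ell_{i-1}-\ell_i)+b_i(\ell_{i+1}-\ell_i)=\tfrac12 b(b+1)f_i .$$

For $i=0,1,2,3$, the left sides are

$$2ab(a+1),\qquad -(a+1)b(b+1),\qquad 2c(b+1),\qquad -ab(b-1).$$

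These equal the right sides because $2a=s(b+1)$ and $4c=b(b+s)$. Finally,

$$\sum_i k_ig_i^2f_i=b(a+1)\bigl(2sb-2a-s(b-1)\bigr)=0,$$

so Lemma 2(i) applies.

### Step 2. A vector identity

Let $\hat x$ be column $x$ of $G/\sqrt\lambda$. Then $\langle\hat x,\hat y\rangle=g(x,y)$, so all these inner products are integers. The equation $G^2=\lambda G$ and Lemma 2 say, respectively, that

$$\sum_x g(v,x)\,\hat x=\lambda\hat v,\qquad \sum_x f(w,x)g(v,x)\,\hat x=0.$$

Since $(s+1)\ell=(b+s)-f$, it follows that

$$\sum_x \ell(w,x)g(v,x)\,\hat x=(b+s)(b+1)\hat v.\tag{4}$$

Now let $\partial(v,w)=3$, and put

$$X=\sum_{x\in\Gamma_{13}(v,w)}\hat x,\qquad
Y=\sum_{x\in\Gamma_{31}(v,w)}\hat x,\qquad
Z=\hat v+\hat w+\sum_{x\in\Gamma_{33}(v,w)}\hat x.$$

We have $g_2=\ell_2=0$, and $v,w$ have no common neighbour. Hence the left side of (4) is

$$b^2\hat v+(2a-b)\hat w+bX-(b+2)Y-b(Z-\hat v-\hat w).$$

Rearranging (4), and then interchanging $v$ and $w$, gives

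$$\begin{aligned}
bX-(b+2)Y-bZ&=2a(\hat v-\hat w),\\
bY-(b+2)X-bZ&=2a(\hat w-\hat v).
\end{aligned}$$

Their sum gives $X+Y=-bZ$, and their difference gives $X-Y=s(\hat v-\hat w)$. (The latter is an instance of Terwilliger's balanced set condition [9].) Therefore

$$\boxed{\,2X+bZ=s(\hat v-\hat w).\,}\tag{5}$$

### Step 3. Three inner products

First take the inner product of (5) with $\hat v$. Since $X$ has $a_3=a$ summands, we get $2a+b\langle Z,\hat v\rangle=s(b+1)=2a$. Thus

$$0=\langle Z,\hat v\rangle=b-1-|\Gamma_{33}(v,w)|=\langle Z,\hat w\rangle.$$

In particular, $|\Gamma_{33}|=b-1$ for every pair of vertices at distance 3.

Next take the inner product of (5) with $\hat z$, where $z\in\Gamma_{33}(v,w)$. Every neighbour of $v$ is at distance 2 or 3 from $z$, so

$$b\langle Z,\hat z\rangle=-2\langle X,\hat z\rangle=2m,$$

where $m$ is the number of neighbours of $v$ in $\Gamma_{33}(w,z)$. As $b$ is odd, $b$ divides $m$. But $0\le m\le|\Gamma_{33}(w,z)|=b-1$, so $m=0$. Hence $Z$ is orthogonal to each of its own summands, and therefore $Z=0$.

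Finally, let $u$ be the neighbour of $v$ on a shortest path to $w$. The inner product of (5) with $\hat u$ gives

$$2\langle X,\hat u\rangle=s(g_1-g_2)=s.$$

The left side is even and $s$ is odd. This proves (a). ∎

## 4. The three remaining arrays

Each $\theta$-sequence below is verified by substitution in (1). We list the numbers $a_i$ and $k_i$ so that every calculation can be checked directly.

### The array {135, 128, 16; 1, 16, 120}

Here $(a_i)=(0,6,103,15)$, $(k_i)=(1,135,1080,144)$ and $n=1360$. The sequence

$$g=(27,-5,1,-3)$$

is a $(-25)$-sequence with $\lambda=240$, and

$$\sum_i k_ig_i^3=19683-16875+1080-3888=0.$$

So Lemma 2(i) applies with $f=g$.

Since $a_1>0$, there is a triangle $u,v,w$. Put $\ell=(1-g)/2=(-13,3,0,2)$. Expanding the product, and using $GJ=0$, $G^2=240G$ and (3), we obtain

$$\sum_x\ell(u,x)\ell(v,x)\ell(w,x)=\frac{1360+3\cdot240\cdot(-5)}8=-280.$$

Each vertex of the triangle contributes $-13\cdot3^2=-117$. The distances from any other vertex to $u,v,w$ differ by at most one. Such a vertex therefore contributes $27$ if all three distances are 1, contributes $8$ if all three are 3, and contributes $0$ otherwise. Hence

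$$27\alpha+8\beta=71$$

for some nonnegative integers $\alpha,\beta$. This is the equation found by computer in [10]. None of $71,44,17$ is divisible by 8, which proves (b). ∎

### The array {234, 165, 12; 1, 30, 198}

Here $(a_i)=(0,68,192,36)$ and $(k_i)=(1,234,1287,78)$. Take the $14$-sequence $g=(117,7,-3,27)$ and the $54$-sequence $f=(39,9,-1,-11)$. Put

$$h=(g+3)/10=(12,1,0,3).$$

Then $FG=FJ=0$ and $\sum_i k_ih_i^2f_i=5616+2106-7722=0$, so Lemma 2(ii) applies.

Let $\partial(u,v)=3$. Put $B=\Gamma_{13}(u,v)\cup\Gamma_{31}(u,v)$ and $C=\Gamma_{33}(u,v)$. Each of the two parts of $B$ has $a_3=36$ vertices. After division by 3, equation (3) reads

$$12\bigl(f(w,u)+f(w,v)\bigr)+\sum_{x\in B}f(w,x)+3\sum_{x\in C}f(w,x)=0.\tag{6}$$

Taking $w=u$ gives $336-72-33|C|=0$, so $|C|=8$.

Now take $w\in C$. Every $x\in B$ is at distance at least 2 from $w$, so $f(w,x)\le-1$. Also, $f(w,x)\le9$ whenever $x\ne w$. The left side of (6) is therefore at most

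$$12(-22)-72+3(39+7\cdot9)=-30.$$

This contradiction proves (c). ∎

### The array {55, 54, 50, 35, 10; 1, 5, 20, 45, 55}

Here all $a_i$ vanish, so $\Gamma$ is bipartite, and $(k_i)=(1,55,594,1485,1155,210)$. The sequences

$$g=(198,72,23,2,-12,-33),\qquad e=(693,63,-7,-7,3,33)$$

are a $20$-sequence and a $5$-sequence, respectively. Define $h=(g-2)/7$ and $f_i=(-1)^i(3+2g_i+7e_i)/42$. Explicitly,

$$h=(28,10,3,0,-2,-5),\qquad f=(125,-14,0,1,0,-4).$$

Since all $a_i$ vanish, alternating the signs of a $\theta$-sequence gives a $(-\theta)$-sequence. Thus $F$ is a positive combination of the projections for the eigenvalues $-55,-20,-5$. It is therefore positive semidefinite, and $FG=FJ=0$. Moreover,

$$\sum_i k_ih_i^2f_i=98000-77000-21000=0,$$

so Lemma 2(ii) applies.

Let $\partial(u,v)=2$. Put $B=\Gamma_{11}(u,v)$ and $C=\Gamma_{55}(u,v)$, so that $|B|=c_2=5$. Let $w$ lie in the same half of the bipartition as $u$ and $v$.

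In that half, only $x=w$ contributes to (3), because $f_2=f_4=0$. A vertex in the other half has odd distances to $u$ and $v$, and these differ by at most 2. Since $h_3=0$, it contributes only if it lies in $B$ or $C$. After division by 25, equation (3) reads

$$5h(u,w)h(v,w)+4\sum_{x\in B}f(w,x)+\sum_{x\in C}f(w,x)=0.\tag{7}$$

Taking $w=u$ gives $420-280-4|C|=0$, so $|C|=35$.

Now choose two vertices of $B$. They have five common neighbours, so they have a common neighbour $w\ne u,v$. This $w$ is at distance 2 from both $u$ and $v$. Since $f_1=-14$ and $f_i\le1$ for all odd $i$, the left side of (7) is at most

$$5\cdot3^2+4(-14-14+3)+35=-20.$$

This contradiction proves (d) and completes the proof of Theorem 1. ∎
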